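# Parameter estimation of inspiralling compact binaries through 4.5 post-Newtonian order for arbitrary noise curves: The non-spinning case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher-matrix computations for three detectors and three non-spinning binaries showed that the errors in the chirp mass $\mathcal M$ and symmetric mass ratio $\eta$ oscillate with the post-Newtonian (PN) order of the phasing, and are smaller at 3.5PN than at 2PN. The cause was left open. We treat this problem analytically, through 4.5PN, for all mass ratios and for every noise curve above an explicit threshold frequency. The threshold is 19.8 Hz for a $1.4M_\odot$–$1.4M_\odot$ binary and 2.8 Hz for a $10M_\odot$–$10M_\odot$ binary, and it cannot be lowered. We prove that both mass errors are smaller at 3.5PN and 4.5PN than at 2PN, with an explicit minimum gain for $\eta$, and that the error in the coalescence time is larger at 3.5PN than at 2PN. The oscillation does not continue: the 3.5PN and 4PN terms both reduce the mass errors, which are always smallest at 4PN. Nor is it universal at lower orders, since the effect of the 2PN and 3PN terms can reverse with the frequency band.

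## I. Introduction

The masses of an inspiralling binary are measured from the phase of its gravitational waves, which is known as a PN series in the orbital velocity $v$. Each new term of the series changes the predicted measurement errors. It is useful to know which of these changes follow from general relativity alone and which depend on the instrument.

### A. Parameter estimation and the phasing formula: Earlier work

Cutler and Flanagan [1] computed the errors with the 1.5PN phasing. Poisson and Will [2] and Królak, Kokkotas and Schäfer [3] went to 2PN. Arun, Iyer, Sathyaprakash and Sundararajan [4] compared all orders from 1PN to 3.5PN, for three noise curves and three non-spinning binaries. They found that the errors in $\mathcal M$ and $\eta$ alternate with each half order. Going from 2PN to 3.5PN reduced them by up to 19% and 52%, while the error in the coalescence time $t_c$ grew. Counting useful cycles did not account for the steps to 1.5PN and 3.5PN. Those authors left open both the variation with PN order and the growth of the error in $t_c$.

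Later work examined the validity of the Fisher matrix [5] and corrections to it at finite signal-to-noise ratio (SNR) [6]. Blanchet *et al.* [7] completed the phasing to 4.5PN. The new terms have been used in Fisher forecasts for tests of general relativity [8], and the convergence of the flux has been tested against numerical relativity [9]. To our knowledge, the errors at different orders have been compared only numerically, for chosen detectors and sources.

### B. Summary of the current work

In Sec. II we bound the ratio of the errors in two signal models by a ratio of Wronskians, which does not involve the noise. The tools are classical: Pólya's mean-value theorem [10] and the theory of Chebyshev systems [11]. The latter is also used in optimal design, to compare different designs for a single model [12].

In Sec. III we prove our main result, Theorem 1, which orders the errors through 4.5PN for every noise curve. In Sec. IV we show that its threshold is optimal and that two steps of the oscillation depend on the band. Section V lists the conclusions and limitations. We set $G=c=1$.

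## II. Parameter estimation theory for an arbitrary noise curve

### A. Errors as distances

As in Ref. [4], we use the restricted waveform $\tilde h=\mathcal A f^{-7/6}e^{i\psi(f)}$ with parameters $(\ln\mathcal A,t_c,\phi_c,\ln\mathcal M,\ln\eta)$. Here $\mathcal M=\eta^{3/5}M$, $M$ is the total mass and $0<\eta\le1/4$. The signal is analysed on a fixed band $I=[f_s,f_u]$, with $f_u\le f_{\rm lso}=(6^{3/2}\pi M)^{-1}$.

A *noise curve* is any measurable function $S_h:I\to(0,\infty]$ for which $\int_I f^{-7/3}df/S_h$ is finite and non-zero. Let $\langle\cdot,\cdot\rangle$ be the inner product on $I$ with weight $f^{-7/3}/S_h$, normalised so that $\langle1,1\rangle=1$. The amplitude decouples, and the Fisher matrix of the other four parameters at SNR $\rho$ is $\rho^2\langle\partial_a\psi,\partial_b\psi\rangle$. By the Schur complement formula, the error in parameter $a$ is

$$\sigma_a=\frac1{\rho\,\|e_a\|},\tag{2.1}$$

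where $e_a$ is the residual of the least-squares fit of $\partial_a\psi$ by the other three derivatives. The SNR does not depend on the phasing, so the comparisons below hold both at fixed SNR and for a fixed source.

### B. Comparing two signal models

Let $W$ denote the Wronskian. Call a sequence of smooth functions $(u_1,\dots,u_j)$ *regular* if $W(u_1,\dots,u_i)$ has no zero in $I$ for any $i\le j$. Pólya's form of Rolle's theorem [10] then states that if a smooth function $e$ has $j$ zeros in $I$, counted with multiplicity, $W(u_1,\dots,u_{j-1},e)$ vanishes somewhere in $I$. In particular, a non-trivial combination of $u_1,\dots,u_i$ has at most $i-1$ zeros.

**Lemma 1.** Let $(u_1,\dots,u_j)$ be regular.

(a) A continuous function orthogonal to all the $u_i$ has at least $j$ zeros in $I$.

(b) In the least-squares fit of a smooth function $g$ by the $u_i$, the coefficient of $u_j$ equals $W(u_1,\dots,u_{j-1},g)/W(u_1,\dots,u_j)$ at some point of $I$.

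*Proof.* Suppose the function in (a) has fewer than $j$ zeros. It then changes sign at $i<j$ points. Some combination of $u_1,\dots,u_{i+1}$ has simple zeros at these points and no other zeros. The product of the two functions has one sign, apart from finitely many zeros, which contradicts orthogonality. For (b), apply (a) and then Pólya's theorem to the residual of the fit. ∎

**Lemma 2.** Let model 1 have regular phase derivatives $(u_1,u_2,u_3,u_4)$, with $u_4$ belonging to parameter $a$. Let $e_2$ be the residual for the same parameter in model 2. Then, at some point of $I$,

$$\frac{\sigma_a(\text{model 1})}{\sigma_a(\text{model 2})}\ \ge\ \left|\frac{W(u_1,u_2,u_3,e_2)}{W(u_1,u_2,u_3,u_4)}\right|.\tag{2.2}$$

*Proof.* Let $e_1$ be the residual in model 1. The left side is $\|e_2\|/\|e_1\|\ge|\langle e_1,e_2\rangle|/\|e_1\|^2$. The number $\langle e_1,e_2\rangle/\|e_1\|^2$ is the coefficient of $u_4$ in the fit of $e_2$ by $u_1,\dots,u_4$. Now use Lemma 1(b). ∎

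## III. Parameter estimation using the 4.5PN phasing formula

### A. The chirp at 4.5PN order and its derivatives

With $v=(\pi Mf)^{1/3}$, the phase at order $n$PN is

$$\psi=2\pi ft_c-\phi_c-\frac\pi4+\Phi,\qquad \Phi=\frac{3}{128\eta v^5}\sum_{k=0}^{2n}\alpha_kv^k .$$

The coefficients are given by Eq. (9) of Ref. [7]. They are $\alpha_0=1$, $\alpha_1=0$, $\alpha_3=-16\pi$ and

$$\begin{aligned}
\alpha_2&=\tfrac{3715}{756}+\tfrac{55}{9}\eta,\qquad \alpha_4=\tfrac{15293365}{508032}+\tfrac{27145}{504}\eta+\tfrac{3085}{72}\eta^2,\qquad \alpha_5=\pi\left(\tfrac{38645}{252}-\tfrac{65}{3}\eta\right)\ln v,\\
\alpha_6&=\tfrac{11583231236531}{4694215680}-\tfrac{640}{3}\pi^2-\tfrac{6848}{21}(\gamma_E+\ln4v)+\left(\tfrac{2255}{12}\pi^2-\tfrac{15737765635}{3048192}\right)\eta+\tfrac{76055}{1728}\eta^2-\tfrac{127825}{1296}\eta^3,\\
\alpha_7&=\pi\left(\tfrac{77096675}{254016}+\tfrac{378515}{1512}\eta-\tfrac{74045}{756}\eta^2\right),\\
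\alpha_8&=\Big[-\tfrac{2550713843998885153}{276808510218240}+\tfrac{90490}{189}\pi^2+\tfrac{36812}{63}\gamma_E+\tfrac{1011020}{1323}\ln2+\tfrac{78975}{196}\ln3+\tfrac{18406}{63}\ln v\\
&\quad+\left(\tfrac{680712846248317}{42247941120}-\tfrac{109295}{224}\pi^2+\tfrac{3911888}{1323}\gamma_E+\tfrac{9964112}{1323}\ln2-\tfrac{78975}{49}\ln3+\tfrac{1955944}{1323}\ln v\right)\eta\\
&\quad+\left(\tfrac{11275}{144}\pi^2-\tfrac{7510073635}{3048192}\right)\eta^2-\tfrac{1292395}{12096}\eta^3+\tfrac{5975}{96}\eta^4\Big]\ln v,\\
\alpha_9&=\pi\Big[\tfrac{105344279473163}{18776862720}-\tfrac{640}{3}\pi^2-\tfrac{13696}{21}(\gamma_E+\ln4v)+\left(\tfrac{2255}{6}\pi^2-\tfrac{1492917260735}{134120448}\right)\eta+\tfrac{45293335}{127008}\eta^2+\tfrac{10323755}{199584}\eta^3\Big].
\end{aligned}$$

Through 3.5PN this is the phase of Ref. [4], up to a redefinition of $\phi_c$ that does not affect the other errors. We introduce

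$$y=\sqrt6\,v=(f/f_{\rm lso})^{1/3}\le1,\qquad\lambda=-\ln y,\qquad z=4\eta,\qquad D=y\,\partial_y .$$

Primes denote $f$-derivatives, and $y_s$, $v_s$ are the values at $f_s$. Since $f^2\partial_f^2=D(D-3)/9$,

$$\Phi''=\tfrac5{48}(\pi\mathcal M)^{-5/3}f^{-11/3}\,\tau,\qquad\tau=\tfrac1{40}(D-5)(D-8)\sum_k\alpha_kv^k .$$

Up to constant factors, the four phase derivatives are $1$, $f$, $A=-\frac35\partial\Phi/\partial\ln\mathcal M$ and $B=\partial\Phi/\partial\ln\eta$. Because $v\propto\mathcal M^{1/3}\eta^{-1/5}$, there is a constant $C>0$, the same at all orders, such that

$$A''=Cy^{-11}P,\quad B''=Cy^{-11}Q,\qquad P=\left(1-\tfrac15D\right)\tau,\quad Q=\left(\eta\partial_\eta-\tfrac15D\right)\tau .\tag{3.1}$$

In $Q$, the derivative $\partial_\eta$ is taken at fixed $v$. At order $n$PN we write

$$P_n=1+\sum_{k=2}^{2n}(p_k+\hat p_k\lambda)y^k,\qquad Q_n=\sum_{k=2}^{2n}(q_k+\hat q_k\lambda)y^k,\qquad r_n=Q_n/P_n .$$

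**Table I.** The coefficients of $P$ and $Q$, rounded to five decimals.

| $k$ | $p_k$ | $q_k$ |
|---|---|---|
| 2 | $.22113+.06875z$ | $-.14742+.06875z$ |
| 3 | $-.34201$ | $.51302$ |
| 4 | $.01672+.00748z+.00149z^2$ | $-.06690+.00748z+.00893z^2$ |
| 5 | $0$ | $.40976$ |
| 6 | $-.02200-.03829z+.00013z^2-.00007z^3$ | $-.05653-.03829z-.00051z^2+.00064z^3$ |
| 7 | $.03604+.00743z-.00073z^2$ | $.12615+.00743z+.00109z^2$ |
| 8 | $.11506-.13694z+.00367z^2+.00006z^3-.00001z^4$ | $.31809-.13694z-.00245z^2-.00014z^3+.00003z^4$ |
| 9 | $-.14490+.14690z-.00176z^2-.00006z^3$ | $-.34216+.14690z+.00044z^2+.00010z^3$ |

The non-zero logarithmic coefficients are

| $k$ | $\hat p_k$ | $\hat q_k$ |
|---|---|---|
| 6 | $.01510$ | $.09058$ |
| 8 | $.02029+.02567z$ | $.05410+.02567z$ |
| 9 | $-.05163$ | $-.11618$ |

Unless stated otherwise, the numerical bounds below follow from this table for all $0\le z\le1$.

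### B. Ordering of the errors

Define the threshold $y_*(\eta)$ as the unique root in $(0,1)$ of

$$3q_2+2q_3y+q_4y^2=0.\tag{3.2}$$

It satisfies $0.232<y_*<0.445$. For $y\ge y_*$ the left side of (3.2) is non-negative, so

$$|q_2|<\tfrac23q_3y.\tag{3.3}$$

For masses $(1.4,1.4)$, $(1.4,10)$ and $(10,10)\,M_\odot$, the threshold corresponds to 19.8, 16.8 and 2.8 Hz. The nine cases of Ref. [4], with cut-offs of 20 and 40 Hz, all lie above it. We write $\sigma^{[n]}$ for an error at order $n$PN.

**Theorem 1.** Let $0<\eta\le1/4$ and $y_s>y_*(\eta)$. The following hold for every noise curve.

(a) Each of $\sigma_{\ln\mathcal M}$ and $\sigma_{\ln\eta}$ satisfies

$$\sigma^{[1]}>\sigma^{[1.5]}>\sigma^{[2.5]}>\sigma^{[3.5]}>\sigma^{[4]},$$

$$\sigma^{[2]}>\sigma^{[2.5]},\qquad\sigma^{[3]}>\sigma^{[3.5]},\qquad\sigma^{[2]}>\sigma^{[4.5]}>\sigma^{[4]}.$$

Thus, among the orders from 1PN to 4.5PN, both errors are smallest at 4PN.

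(b) The error in $\ln\eta$ also satisfies

$$\sigma^{[2]}>\sigma^{[1.5]},\qquad\sigma^{[2]}>(1+7v_s^2)\,\sigma^{[3.5]},\qquad\sigma^{[2]}>(1+4v_s^2)\,\sigma^{[4.5]}.$$

(c) The errors in $\mathcal M$ and $\eta$ are negatively correlated at 1PN, and positively correlated from 1.5PN to 4.5PN.

(d) The error in $t_c$ is larger at 2.5PN and at 3.5PN than at 2PN.

The proof occupies the rest of this Section.

### C. A criterion in terms of slopes

From now on Wronskians are formed with $D$. This changes them only by positive factors, which cancel in (2.2). Let $s(X)=DX/X$ be the logarithmic slope of $X$, so that $W(X,Y)=X\,(D-s(X))Y$.

**Lemma 3.** Let $n$ and $m$ be two orders, with $W(P_n,Q_n)\ne0$ on the band. Put

$$G=Q_m-Q_n-\kappa\,(P_m-P_n).$$

If $P_n$ and $P_m$ have no zeros, then for some value $\kappa$ taken by $r_m$ in the band, and at some point of the band,

$$\frac{\sigma^{[n]}_{\ln\eta}}{\sigma^{[m]}_{\ln\eta}}\ge\left|1+\frac{W(P_n,G)}{W(P_n,Q_n)}\right|.\tag{3.4}$$

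If $Q_n$ and $Q_m$ also have no zeros, then in the same sense

$$\frac{\sigma^{[n]}_{\ln\mathcal M}}{\sigma^{[m]}_{\ln\mathcal M}}\ge\left|1+\frac{W(Q_n,G)}{\kappa\,W(P_n,Q_n)}\right|.\tag{3.5}$$

*Proof.* We have $W(1,f,g,h)\propto W(g'',h'')$, so $(1,f,A_n,B_n)$ is regular. By Lemma 1(b), the coefficient of $A_m$ in the fit of $B_m$ by $1,f,A_m$ is a value $\kappa$ of $r_m$. The residual therefore has second derivative

$$Cy^{-11}(Q_m-\kappa P_m)=Cy^{-11}(Q_n-\kappa P_n+G),$$

and Lemma 2 gives (3.4). For (3.5), exchange $A$ and $B$. The fitted coefficient is then a value $1/\kappa$ of $1/r_m$, and the second derivative of the residual is the expression above times $-1/\kappa$. ∎

**Lemma 4.** Let $1.5\le n\le4.5$.

(a) On $(0,1]$ we have $P_n>0.6$, $s(P_n)<2$ and $(D-2)Q_n>0.35y^3$. If $n\le3$, then also $s(P_n)>-1.2$.

(b) On $[y_*,1]$ we have $Q_n>0$ and $2<s(Q_n)<7$. Moreover $s(Q_3)<6$, and $s(Q_n)<5$ if $n\le2.5$ and $y>y_*$.

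(c) On $[y_*,1]$ we have $W(P_n,Q_n)>0$ and $0<r_n<0.9$, except that $r_4$ is only bounded by 2. Also $r_2<0.4$.

*Proof.* We use three elementary facts on $(0,1]$:

- $D$ maps $(c+\hat c\lambda)y^k$ to $(kc-\hat c+k\hat c\lambda)y^k$.
- If every partial sum of $c_j,c_{j+1},\dots$ is at least $\mu$, then every truncation of $\sum_{k\ge j}c_ky^k$ is at least $\mu y^j$. This is Abel summation.
- $\lambda y^j\le1/(ej)$.

The table below gives lower bounds for the coefficients of $y^k$, and for the logarithmic part of any truncation. In the last two rows, (3.3) has been used to absorb the $y^2$ term into the $y^3$ term.

| | $k=0$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | logarithms |
|---|---|---|---|---|---|---|---|---|---|---|
| $P$ | 1 | .22 | −.35 | .01 | 0 | −.07 | .03 | −.02 | −.15 | $-.02\lambda y^6$ |
| $(2-D)P$ | 2 | 0 | .34 | −.06 | 0 | .10 | −.22 | −.68 | −.06 | $-.34\lambda y^6$ |
| $(D+1.2)P$, $n\le3$ | 1.2 | .70 | −1.44 | .08 | 0 | −.45 | | | | 0 |
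| $(D-2)Q$ | | | .51 | −.14 | 1.22 | −.47 | .63 | .99 | −2.28 | $-.13\lambda y^6$ |
| $(7-D)Q$ | | | .34 | −.21 | .81 | −.01 | 0 | −.27 | .27 | 0 |
| $(6-D)Q_3$ | | | .17 | −.14 | .40 | .09 | | | | 0 |

The smallest partial sums in the six rows are $0.67$, $1.42$, $0.09$, $0.37$, $0.13$ and $0.03$. This proves (a) and shows that all six functions are positive. The sum of the fourth and fifth is $5Q$, so $Q>0$, and the bounds $2<s(Q_n)<7$ and $s(Q_3)<6$ follow.

For $n=2$ and $n=2.5$, the function $(5-D)Q_n$ is $y^2$ times the left side of (3.2). For $n=1.5$ it is larger. This completes (b).

Finally, $s(Q_n)>s(P_n)$ gives $W(P_n,Q_n)>0$. Hence $r_n$ increases, and (c) follows by evaluating it at $y=1$. ∎

Lemmas 3 and 4 give the following **criterion**, for orders $n,m\ge1.5$ and a band above $y_*$. Suppose that $(D-s)G>0$ on the band for every possible $\kappa$. If this holds for $s=s(P_n)$, then $\sigma_{\ln\eta}$ is smaller at order $m$ than at order $n$. If it holds for $s=s(Q_n)$, the same is true of $\sigma_{\ln\mathcal M}$. In particular, both errors decrease if

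$$G>0\quad\text{and}\quad s(G)>s(Q_n).\tag{3.6}$$

### D. Errors in the mass parameters

Put $g_k=q_k-\kappa p_k$ and $\hat g_k=\hat q_k-\kappa\hat p_k$. We label each comparison by $n\to m$. By Lemma 4(c) we may take $0\le\kappa\le1$, or $0\le\kappa\le2$ when $m=4$. All the conditions to be checked are linear in $\kappa$, so the endpoints suffice. We also have $\lambda<2.1$.

**$1\to1.5$.** Here $G=g_3y^3$ with $g_3\ge q_3$, and $W(P_1,Q_1)=2q_2y^2$. The right side of (3.4) is

$$\left|1-\frac{g_3y\,(3+p_2y^2)}{2|q_2|}\right|,$$

which exceeds $5/4$ by (3.3). The right side of (3.5) is $1+g_3y^3/(2\kappa)>1$.

**$2\to1.5$.** Here $G=-g_4y^4>0$ has slope $4>s(P_2)$, so $\sigma_{\ln\eta}$ decreases.

**$2\to2.5$.** Here $G=q_5y^5$ has slope $5>s(Q_2)$.

**$1.5\to2.5$.** Here $G=(g_4+q_5y)y^4$, with $-0.084<g_4<0$ and $q_5y>0.095$. Thus $G>0$ and $(D-5)G=-g_4y^4>0$, so $s(G)>5>s(Q_{1.5})$.

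**$2.5\to3.5$.** Here $G=Z\equiv(g_6+\hat g_6\lambda)y^6+g_7y^7$. Since $\hat g_6>0$ and $\lambda\ge\ln3+1-3y$,

$$y^{-6}(D-5)Z=g_6-\hat g_6+\hat g_6\lambda+2g_7y\ \ge\ g_6+2g_7y+\hat g_6(\ln3-3y)>0.\tag{3.7}$$

The last expression is linear in $y$ and in $\kappa$. At the corners $(y,\kappa)=(0,0),(0,1),(1,0),(1,1)$ it exceeds $0.004$, $0.04$, $0.002$ and $0.002$, which proves the final inequality on all of $(0,1]$. Since $Z/y^5\to0$ as $y\to0$, we obtain $Z>0$ and $s(Z)>5>s(Q_{2.5})$.

**$3\to3.5$.** Here $G=g_7y^7>0$ has slope $7>s(Q_3)$.

**$3.5\to4$.** Here

$$y^{-8}G=g_8+\hat g_8\lambda,\qquad y^{-8}(D-7)G=g_8+\hat g_8(\lambda-1).$$

At $\kappa=0$ we have $g_8>0.178$ and $0<\hat g_8<0.08$. At $\kappa=2$ we have $g_8>0.087$ and $|\hat g_8|<0.014$. Both expressions are therefore positive, and $s(G)>7>s(Q_{3.5})$.

**$4.5\to4$.** Here $G=-(g_9+\hat g_9\lambda)y^9$. At $\kappa=0$ we have $-g_9>0.194$ and $0<-\hat g_9<0.117$. At $\kappa=2$ we have $-g_9>0.052$ and $0<-\hat g_9<0.013$. Hence $G>0$ and

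$$y^{-9}(D-7)G=-2g_9+\hat g_9-2\hat g_9\lambda>0,$$

so $s(G)>7>s(Q_{4.5})$.

**$2\to4.5$.** Here $G=q_5y^5+Z+V$, where $V=(g_8+\hat g_8\lambda)y^8+(g_9+\hat g_9\lambda)y^9$. We have $\hat g_8>0$, $4\hat g_8+5\hat g_9<0$ and $4g_9<\hat g_9$. Using $\lambda\ge y\lambda$ and $y\lambda\le1-y$,

$$y^{-8}(D-4)V\ge(1-y)(4g_8+3\hat g_8+5\hat g_9)+y\,(4g_8-\hat g_8+5g_9-\hat g_9)>-0.38y,\tag{3.8}$$

because the first bracket exceeds $0.3$ and the second exceeds $-0.38$. With (3.7) this gives $(D-4)G>q_5y^5-0.38y^9>0$ on $(0,1]$. Integrating from $y=0$,

$$G>0.33\,y^5,\qquad s(G)>4.\tag{3.9}$$

Next, for $n=1.5$ and $n=2$,

$$(4-D)Q_n=q_3y^2(y-y_1),\qquad y_1\equiv2|q_2|/q_3<0.58 .\tag{3.10}$$

So $s(Q_2)<4$ for $y\ge0.58$, and (3.6) holds there. For $y\le0.58$ we have $\lambda>0.544$ and $y\lambda\le1/e$, whence

$$y^{-8}(D-5)V\ge3g_8+2.32g_9+0.63\hat g_8+0.9\hat g_9>0.02 .$$

With (3.7) this gives $s(G)>5>s(Q_2)$ on the rest of the band. This completes the proof of Theorem 1(a).

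For part (b), put $s=s(P_2)\in(-1.2,2)$. Since $q_2,q_4<0$,

$$0<(D-s)Q_2<(3-s)\,q_3y^3.$$

Inserting $G=q_5y^5$ in (3.4), and using $y^2=6v^2$, gives

$$\frac{\sigma^{[2]}_{\ln\eta}}{\sigma^{[2.5]}_{\ln\eta}}>1+\frac{6.2}{4.2}\,\frac{q_5}{q_3}\,y_s^2>1+7v_s^2 .$$

The bound for 3.5PN follows because $\sigma^{[3.5]}<\sigma^{[2.5]}$. In the same way, (3.9) gives

$$\frac{\sigma^{[2]}_{\ln\eta}}{\sigma^{[4.5]}_{\ln\eta}}>1+\frac{5.2}{4.2}\,\frac{0.33}{q_3}\,y_s^2>1+4v_s^2 .$$

For part (c), let $\Sigma$ be the covariance matrix. The coefficient of $\partial\psi/\partial\ln\mathcal M$ in the fit of $\partial\psi/\partial\ln\eta$ by the other derivatives is $-\Sigma^{\mathcal M\eta}/\Sigma^{\eta\eta}$. It also equals $-\frac35\kappa$, where $\kappa$ is a value of $r_n$. So $\Sigma^{\mathcal M\eta}$ has the sign of $Q_n$, which is negative for $n=1$ and positive for $n\ge1.5$.

### E. Error in the coalescence time

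Let $n=2.5$ or $3.5$. Through 3.5PN, termwise integration of (3.1) gives

$$A'=-C_1y^{-8}\tilde P,\qquad B'=-C_1y^{-8}\tilde Q,$$

where $C_1>0$, $(8-D)\tilde P=8P$ and $(8-D)\tilde Q=8Q$. The tilde maps $(c+\hat c\lambda)y^k$ to

$$\frac8{8-k}\left(c-\frac{\hat c}{8-k}+\hat c\lambda\right)y^k.$$

The partial sums of its coefficients show that $\tilde P>0$. For $0\le\kappa\le0.4$ put

$$\tilde G=\tilde Q_n-\tilde Q_2-\kappa(\tilde P_n-\tilde P_2).$$

**Lemma 5.** On $[y_*,1]$, the Wronskians $W(\tilde P_2,\tilde Q_2)$, $W(\tilde P_n,\tilde Q_n)$ and $W(\tilde P_n,\tilde Q_n,\tilde G)$ are positive.

*Proof.* Define

$$U=\tilde Q_n-\tilde G,\qquad\Pi=(5-D)\tilde P_n,\qquad F=(5-D)U,\qquad\Gamma=(D-5)\tilde G,$$

$$H_U=W(\tilde P_n,U)=U\Pi-\tilde P_nF,\qquad H_G=W(\tilde P_n,\tilde G)=\tilde P_n\Gamma+\tilde G\Pi .$$

Writing the $3\times3$ Wronskian with rows $1$, $D-5$, $D(D-5)$ and expanding gives

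$$\Pi\;W(\tilde P_n,\tilde Q_n,\tilde G)=H_U\,W(\Pi,\Gamma)+H_G\,W(\Pi,F).\tag{3.11}$$

We determine the sign of each factor.

(i) Let $E=(5-D)(\tilde P_n-\tilde P_2)$. It vanishes for $n=2.5$. For $n=3.5$ it equals $y^6(-4p_6+6\hat p_6-4\hat p_6\lambda-16p_7y)$, so

$$0.178-0.061\lambda-0.577y\le E/y^6\le0.34,$$

$$1.13-0.363\lambda-4.04y\le DE/y^6\le2.06-4.03y .$$

Since $\lambda y^3<0.123$, in both cases $-0.41y^3<E\le0.34y^3$ and $-2.96y^3<DE<0.01$.

(ii) We have $\Pi=5+4p_2y^2+\frac{16}5p_3y^3+2p_4y^4+E>3.4$. Also $D\Pi<y^2(2.32-3.07y)+0.01<0.21$. Thus $s(\Pi)<0.1$.

(iii) We have $F=4q_2y^2+\frac{16}5q_3y^3+2q_4y^4+\kappa E<1.8y^3$. Using $3q_2\ge-2q_3y-q_4y^2$,

$$F\ge\tfrac8{15}q_3y^3+\tfrac23q_4y^4+\kappa E>0.06y^3,$$

$$DF\ge\tfrac{64}{15}q_3y^3+\tfrac{16}3q_4y^4+\kappa DE>0.6y^3 .$$

Thus $s(F)>1/3$ and $W(\Pi,F)>0$.

(iv) For $n=2.5$, $\Gamma=0$. For $n=3.5$,

$$\Gamma=4(D-5)Z+2y^6(4g_7y-\hat g_6),\qquad(D-6)\Gamma=4y^6(4g_7y-\hat g_6).$$

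The bracket is positive for $y>0.232$. By (3.7), $\Gamma>0$ and $s(\Gamma)>6$. In both cases $W(\Pi,\Gamma)\ge0$.

(v) We have $\tilde G\ge(\frac83q_5+4g_6-2\hat g_6)y^5>0.5y^5$. Hence $H_G>0$.

(vi) Since $(D-5)(H_U/\Pi)=-\tilde P_nW(\Pi,F)/\Pi^2<0$, the function $H_U/(y^5\Pi)$ decreases. At $y=1$ we have $U>0.49$, $\Pi>4.4$, $F<1.8$ and $\tilde P_n<1$, so $H_U>0$ there. Hence $H_U>0$ on all of $[y_*,1]$.

The right side of (3.11) is therefore positive, and so is $W(\tilde P_n,\tilde Q_n)=H_U+H_G$. For $n=2.5$, $H_U$ equals $W(\tilde P_2,\tilde Q_2)$. ∎

We now prove Theorem 1(d). By Lemma 5, $(1,A_2,B_2)$ is regular. So is $(1,A_n,B_n,f)$, because

$$W(\tilde P_n,\tilde Q_n,y^8)=64y^8\,W(P_n,Q_n)>0.$$

Let $e=f-c-\alpha A_2-\beta B_2$ be the residual of $f$ at 2PN. By Lemma 1(a) it has three zeros. Thus $e'$ vanishes at two points $y_-<y_+$, and $e''$ vanishes at a point $y_0$ between them. If $\beta=0$, this would force $\alpha=0$ and $e'=1$, which is impossible. Hence $\alpha=-\beta\kappa$ with $\kappa=r_2(y_0)\in(0,0.4)$, and

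$$y^8e'=y^8+\beta C_1(\tilde Q_2-\kappa\tilde P_2).$$

The ratio $\tilde Q_2/\tilde P_2$ is increasing. It exceeds $r_2$, because $8(\tilde QP-\tilde PQ)=W(\tilde P,\tilde Q)$. So $\tilde Q_2-\kappa\tilde P_2>0$ at $y_+$, and $e'(y_+)=0$ implies $\beta<0$.

Finally, $\tilde Q_2-\kappa\tilde P_2=\tilde Q_n-\kappa\tilde P_n-\tilde G$. Lemmas 2 and 5 then give

$$\frac{\sigma^{[n]}_{t_c}}{\sigma^{[2]}_{t_c}}\ge1+|\beta|\,C_1\,\frac{W(\tilde P_n,\tilde Q_n,\tilde G)}{W(\tilde P_n,\tilde Q_n,y^8)}>1 .$$

This completes the proof of Theorem 1. ∎

## IV. Beyond the universal ordering: Dependence on the band

Theorem 1 omits two steps of the oscillation seen in Ref. [4]: the 2PN step for the chirp mass, and the 3PN step. We now show that both can go either way. We also examine the threshold.

**Theorem 2.** Each statement holds for every noise curve on the indicated band.

(a) For every $\eta$, there is a band just below $y_*$ on which $\sigma_{\ln\mathcal M}^{[2.5]}>\sigma_{\ln\mathcal M}^{[2]}$. Hence the threshold in Theorem 1 cannot be lowered.

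(b) With $y_1$ defined in (3.10), the 2PN term raises $\sigma_{\ln\mathcal M}$ if $y_s>y_1$. It lowers $\sigma_{\ln\mathcal M}$ if the band lies in $(y_*,y_1)$.

(c) The 3PN term raises both mass errors if $y_s\ge0.55$. For equal masses, it lowers $\sigma_{\ln\eta}$ if the band lies in $(y_*,0.28]$.

(d) For $\sigma_{\ln\eta}$, the inequalities of Theorem 1(a,b) remain valid whenever $y_s\ge1.6|q_2|$, except possibly $\sigma^{[1]}>\sigma^{[1.5]}>\sigma^{[2.5]}$.

For a $1.4M_\odot$–$1.4M_\odot$ binary, the reversal in (b) occurs for bands within 20–45 Hz, and that in (c) for bands within 20–34 Hz. Part (d) applies to this binary down to 3.2 Hz.

*Proof.* (a) By continuity, $P$, $Q$ and $W(P,Q)$ remain positive just below $y_*$. For $2.5\to2$ we have $G=-q_5y^5$ and $W(Q_{2.5},G)=q_5y^5(D-5)Q_{2.5}$. This is positive for $y<y_*$, so (3.5) applies.

(b) For $2\to1.5$, Eq. (3.10) gives $W(Q_2,G)=|g_4|\,q_3y^6(y-y_1)$. For $1.5\to2$, $W(Q_{1.5},G)$ is the same expression with the opposite sign. Apply (3.5) in each case.

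(c) For $3\to2.5$,

$$y^{-6}(D-s)G=\hat g_6-(6-s)(g_6+\hat g_6\lambda).$$

For $0\le\kappa\le0.9$ we have $g_6<-0.47\hat g_6$, and $y\ge0.55$ gives $\lambda<0.6$. Hence $g_6+\hat g_6\lambda<0.13\hat g_6$. By Lemma 4, $0<6-s<7.2$ for both $s=s(P_3)$ and $s=s(Q_3)$. The expression is therefore positive.

For $2.5\to3$ it has the opposite sign. If $z=1$ and $y_*<y\le0.28$, then $1.27<\lambda<1.47$ and $p_6+\hat p_6\lambda<0$. Thus $g_6+\hat g_6\lambda\ge q_6+\hat q_6\lambda>0.02$. Also $s(P_{2.5})<1$, because $(1-D)P_{2.5}>1-p_2-3p_4>0$. Therefore $(D-s)G>(0.1-0.091)y^6>0$ for $s=s(P_{2.5})$.

(d) Consider $1.6|q_2|\le y\le y_*$, where $y<0.445$ and $\lambda<2.1$. In $(D+0.1)P_n$, the terms with $2\le k\le4$ sum to more than $-0.002$, and those with $k\ge6$ to more than $-0.02$. So $s(P_n)>-0.1$.

The terms of $Q_n$ with $k\ge5$ have a non-negative sum, by Abel summation. Hence $Q_n\ge y^2(q_2+0.48y)$, which gives $Q_n\ge-0.145y^3$ and $r_n>-0.004$. With $s=s(P_n)$, Lemma 4(a) yields

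$$(D-s)Q_n=(D-2)Q_n+(2-s)Q_n>(0.35-2.1\times0.145)\,y^3>0 .$$

Thus (3.4) applies on the enlarged band, with $\kappa>-0.004$. At $\kappa=-0.004$, the last bounds in (3.7) and (3.8) change by less than $0.001$ and remain valid, as do the sign conditions on $g_4$, $g_7$ and the 4PN and 4.5PN terms. In each comparison concerned, we therefore still have $G>0$ and $s(G)\ge4>s(P_n)$. The derivation of the two quantitative bounds is unchanged. ∎

## V. Conclusion

### A. Summary and discussion of results

1. The reduction of the mass errors from 2PN to 3.5PN, and the growth of the error in $t_c$, were found in Ref. [4] for nine cases. They hold for all mass ratios and all noise curves above the optimal threshold (3.2).

2. The effect of a new term is governed by its contribution to $Q-\kappa P$. Up to a positive factor, this is the response of the inverse chirp rate to $\eta$, after the part absorbed by $\mathcal M$ is removed. The contribution is positive at 1.5PN, 2.5PN, 3.5PN and 4PN, and negative at 2PN and 4.5PN. This accounts for the steps to 1.5PN and 3.5PN that cycle counting left unexplained.

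3. Alternation with each half order is not a general property of the PN series. It ends at 4PN, where the mass errors are always smallest, and the 2PN and 3PN steps can reverse at low frequency.

### B. Limitations, caveats and future directions

1. The theorems concern Fisher-matrix errors for the restricted, non-spinning, point-mass waveform. These approximate the actual errors only at high SNR [5,6]. A smaller statistical error does not imply a smaller systematic error, so the minimum at 4PN is not a reason to discard the 4.5PN term.

2. The ordering is partial. We have not decided the 3PN step for $\mathcal M$ when $y_s<0.55$, or the comparison between 3.5PN and 4.5PN. For $t_c$ we have treated only the comparisons in Theorem 1(d).

3. The constants in Theorem 1(b) are not optimal. For a $10M_\odot$–$10M_\odot$ binary with $f_s=40$ Hz, they guarantee a gain in $\eta$ by a factor 1.37 from 2PN to 3.5PN. Reference [4] found a factor 2.08 for initial LIGO.

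4. Lemma 2 extends to any number of parameters. Applying it to aligned spins would require control of Wronskians of higher order.
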